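# The two indices of a subbrace

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subbrace of a skew brace has an additive index κ and a multiplicative index μ. We determine exactly which pairs (κ, μ) occur. If one index is finite, the two are equal. Otherwise the only restrictions are κ ≤ 2^μ and μ ≤ 2^κ. We also show that a subbrace of finite index need not contain an ideal of finite index, even in a centrally nilpotent brace of class 3, and that a subbrace of finite index in a finitely generated brace need not be finitely generated. These results remove all hypotheses from the index theorem of Ballester-Bolinches, Esteban-Romero, Ferrara, Pérez-Calabuig and Trombetti, and answer two questions of Cascella, Properzi and Van Antwerpen.

## 1. Introduction

A *skew brace* is a set $B$ with two group operations satisfying
$$a\circ(b+c)=a\circ b-a+a\circ c.$$
It is a *brace* if $(B,+)$ is abelian. The maps $\lambda_a(b)=-a+a\circ b$ are automorphisms of $(B,+)$, and we write $a*b=\lambda_a(b)-b$.

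A *subbrace* is a subgroup for both operations. A *left ideal* is an additive subgroup invariant under every $\lambda_a$; it is a subbrace. An *ideal* is a left ideal $I$ that is normal in both groups; it satisfies $x*b\in I$ for all $x\in I$, $b\in B$. The centre $\zeta(B)$ consists of the elements $a$ with $a+b=b+a=a\circ b=b\circ a$ for all $b$. Iterating gives the upper central series $\zeta_n(B)$ and the notion of central nilpotency.

For a subbrace $A$ of $B$, let $|B:A|_+$ and $|B:A|_\circ$ denote its indices in the two groups.

### Previous results

The index of a subbrace was introduced in [1]. The main theorem on it there, [1, Theorem 4.27], concerns the statement

> (I) if one of $|B:A|_+$ and $|B:A|_\circ$ is finite, then both are finite and they are equal.

It proves (I) when $B$ has an ascending series of ideals whose factors are finite or locally centrally nilpotent. In addition, [1, Theorem 4.28] shows that if $B/\zeta_2(B)$ is finite, then every subbrace of finite index contains an ideal of finite index.

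Statement (I) was later obtained for other classes, including weakly soluble skew braces (see the account in [3, §§1–2]) and locally finite skew braces [6, Lemma 6.20]. Ferrara, Trombetti, Invitti and Wagner expected it to fail in general [6, paragraph before Lemma 6.20].

The strongest general result I know is due to Cascella, Properzi and Van Antwerpen: the indices agree if *both* are assumed finite [3, Theorem 3.3]. For two-sided skew braces they also show that finiteness of the additive index suffices, and that a subbrace of finite index contains an ideal of finite index. They leave two questions open for arbitrary skew braces.

- [3, Question 3.6] Does every subbrace of finite index contain an ideal of finite index?
- [3, Question 3.7] Is $|B:A|_+$ finite if and only if $|B:A|_\circ$ is finite?

### New results

Our main theorem determines all possible pairs of indices, finite or infinite. We work in ZFC.

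**Theorem A.** *Let $\kappa,\mu$ be non-zero cardinals. There is a skew brace $B$ with a subbrace $A$ such that $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$ if and only if one of the following holds:*

1. *$\kappa$ and $\mu$ are finite and equal;*
2. *$\kappa$ and $\mu$ are infinite, $\kappa\le 2^\mu$ and $\mu\le 2^\kappa$.*

*In case 2, one can choose $B$ of cardinality $\max(\kappa,\mu)$, with $(B,+)$ an elementary abelian $2$-group and $(B,\circ)$ a free group.*

Thus **(I) holds in every skew brace**, which answers Question 3.7 positively. It also follows that the two indices always agree in a countable skew brace, while either can exceed the other in a brace of cardinality $\aleph_1$.

Question 3.6 has a negative answer, in a strong form.

**Theorem B.** *For every integer $n\ge3$ there is a countably infinite brace $B$ with a left ideal of index $n$ that contains no non-zero ideal of $B$. Moreover:*

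1. *for $n=4$, one can choose $B$ centrally nilpotent of class $3$;*
2. *for odd $n$, one can choose $B$ simple.*

Part 1 shows that $\zeta_2$ cannot be replaced by $\zeta_3$ in [1, Theorem 4.28]. The bound $n\geq3$ is also sharp. Indeed, a subbrace $A$ of index $2$ is normal in both groups and satisfies $a\circ A=a+A$ for all $a$, so it is an ideal.

Finally, in a finitely generated group, subgroups of finite index are finitely generated (Schreier), and there are finitely many of each index (M. Hall). Both statements fail for braces.

**Theorem C.** *There is a brace generated by three elements that has $2^{\aleph_0}$ left ideals of index $3$. Only countably many of them are finitely generated as braces.*

Section 2 proves the restrictions in Theorem A. Section 3 shows that every transitive affine action is covered by a brace. This reduces the existence part of Theorem A to a problem about partitions of affine spaces, which is solved in Section 4. Section 5 proves Theorems B and C.

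## 2. Restrictions on the indices

We use two classical results.

**Neumann's lemma** [9, Lemma 4.1]. *If a group is the union of finitely many cosets of subgroups, then one of these subgroups has finite index.*

**Erdős–Rado theorem** (a special case; see [4]). *Let $\theta$ be an infinite cardinal. If the two-element subsets of $(2^\theta)^+$ are coloured with at most $\theta$ colours, then there are $i<j<k$ such that $\{i,j\}$, $\{i,k\}$ and $\{j,k\}$ have the same colour.*

Partition calculus was applied to coverings of groups by Faber, Laver and McKenzie [5]. The use of $x_i-x_j+x_k$ below follows the method of Tkachenko and Uspenskij for bounding the cellularity of topological groups and Mal'cev spaces.

Let $A$ be a subbrace of a skew brace $B$, and put $\kappa=|B:A|_+$ and $\mu=|B:A|_\circ$. The group $(B,+)$ need not be abelian. Call the sets $x\circ A$ *blocks*. We have
$$x\circ A=x+\lambda_x(A),$$
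and $\lambda_x$ is an automorphism of $(B,+)$. Hence:

> The $\mu$ blocks partition $B$, and each block is a left coset of an additive subgroup of index $\kappa$.

**Proposition 2.1.** *If $\kappa$ or $\mu$ is finite, then $\kappa=\mu$.*

*Proof.* If $\mu$ is finite, Neumann's lemma shows that $\kappa$ is finite. So we may assume that $\kappa$ is finite.

Take finitely many distinct blocks $x_1+H_1,\dots,x_r+H_r$. The additive subgroup $D=H_1\cap\dots\cap H_r$ has finite index, say $d$. Each of the chosen blocks is a union of $d/\kappa$ left cosets of $D$. The blocks are disjoint, so $rd/\kappa\le d$, that is, $r\le\kappa$.

Thus $\mu$ is finite, and we may take all the blocks. Since they cover $B$, the same count gives $\mu d/\kappa=d$. ∎

**Proposition 2.2.** *If $\kappa$ and $\mu$ are infinite, then $\kappa\le2^\mu$ and $\mu\le2^\kappa$.*

*Proof.* Suppose that $\kappa>2^\mu$. Choose elements $g_i$, for $i<(2^\mu)^+$, in distinct additive left cosets of $A$. Colour the pair $i<j$ by the block containing $-g_i+g_j$. For a monochromatic triple $i<j<k$, the elements
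$$u=-g_i+g_j,\qquad v=-g_j+g_k,\qquad u+v=-g_i+g_k$$
lie in one block $P=u+H$, where $H$ is an additive subgroup. From $u+v\in P$ we get $v\in H$. From $v\in P$ we then get $P=v+H=H$. So $0\in P$, and therefore $P=A$. This gives $-g_i+g_j\in A$, a contradiction.

Now suppose that $\mu>2^\kappa$. Choose distinct blocks $P_i=x_i+H_i$ for $i<(2^\kappa)^+$. Then also $P_i=K_i+x_i$, where $K_i=x_i+H_i-x_i$ has index $\kappa$. Choose maps $\ell_i,r_i\colon B\to\kappa$ whose fibres are, respectively, the left cosets of $H_i$ and the right cosets of $K_i$. Colour the pair $i<j$ by
$$\big(\ell_i(x_j),\,r_j(x_i)\big)\in\kappa\times\kappa.$$
A monochromatic triple $i<j<k$ satisfies $\ell_i(x_j)=\ell_i(x_k)$ and $r_k(x_i)=r_k(x_j)$. Thus $-x_j+x_k\in H_i$ and $x_i-x_j\in K_k$. It follows that
$$x_i-x_j+x_k\in P_i\cap P_k,$$
a contradiction. ∎

## 3. Covering transitive affine actions by braces

An action of a group $G$ on an abelian group $M$ is *affine* if it has the form
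$$g\star m=g\star0+gm,$$
where $m\mapsto gm$ is an automorphism of $M$, called the *linear part* of $g$. The linear parts make $M$ a $G$-module. The action is *free* if no non-identity element has a fixed point, and *regular* if it is free and transitive.

We use the standard passage from regular affine actions to braces. Suppose the action is regular, and let $g_a$ be the element with $g_a\star0=a$. Then $a\circ b=g_a\star b$ makes $M$ a brace. The map $a\mapsto g_a$ is an isomorphism $(M,\circ)\to G$, and $\lambda_a$ is the linear part of $g_a$.

In this section $R$ is $\mathbb Z$ or a prime field $\mathbb F_p$.

**Theorem 3.1.** *Let a group $\Gamma$ act transitively and affinely on an $R$-module $N$. There are a brace $B$, a surjective homomorphism $\pi\colon(B,+)\to N$ and a homomorphism $f\colon(B,\circ)\to\Gamma$ such that*
$$\pi(a\circ b)=f(a)\star\pi(b)\qquad(a,b\in B).$$
*Moreover, $(B,+)$ is an $R$-module, $(B,\circ)$ is a free group, and $|B|\le\max(|N|,\aleph_0)$.*

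For another brace with free multiplicative group, on the additive group $\mathbb Z^2$, see Gong [7]. What we need here is control of the prescribed action on $N$.

*Proof.* A *stage* $(G,M,f,\pi)$ consists of a free affine action of a group $G$ on an $R$-module $M$, together with homomorphisms $f\colon G\to\Gamma$ and $\pi\colon M\to N$ such that
$$\pi(g\star m)=f(g)\star\pi(m).\tag{1}$$
Subtracting the case $m=0$ gives $\pi(gm)=f(g)\pi(m)$.

We show that every stage extends to a stage $(G',M',f',\pi')$ with $M\subseteq G'\star0$.

**Step 1: the extension.** Choose a set $S$ of representatives for the $G$-orbits on $M$ other than the orbit of $0$. Let $G'$ be the free product of $G$ and the free group on letters $t_s$, $s\in S$. Put
$$M'=RG'\otimes_{RG}M=\bigoplus_{wG\in G'/G}wM,$$
and identify $M$ with the summand belonging to the coset $G$. Define an affine action of $G'$ on $M'$, with the module action as its linear part, by
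$$g\star v=g\star0+gv\quad(g\in G),\qquad t_s\star v=s+t_sv\quad(s\in S).$$
The first formula defines an action of $G$ because $(gh)\star0=g\star0+g(h\star0)$. It extends the given action on $M$. Since $t_s\star0=s$, we have $M\subseteq G'\star0$.

As $\Gamma$ is transitive, we can extend $f$ to $f'\colon G'\to\Gamma$ so that $f'(t_s)\star0=\pi(s)$. The formula $\pi'(wm)=f'(w)\pi(m)$ gives a well-defined homomorphism $M'\to N$ that extends $\pi$ and intertwines the linear actions. Equation (1) holds on $M'$ for the elements of $G$ and for each $t_s$. Hence it holds for all of $G'$.

**Step 2: the extended action is free.** The projection of $M'$ onto its summand $M$ commutes with the affine action of $G$. So non-identity elements of $G$, and their conjugates, have no fixed points in $M'$.

Now consider an element of $G'$ that is not conjugate into $G$. Replace it by a conjugate involving as few letters $t_s^{\pm1}$ as possible. We may take this conjugate to be
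$$w=g_1\tau_1\cdots g_k\tau_k,\qquad k\ge1,\quad g_j\in G,\quad \tau_j\in\{t_s^{\pm1}:s\in S\}.$$
Extend $g_j$ and $\tau_j$ periodically to all $j\in\mathbb Z$. By minimality,
$$\text{there is no $j$ with $g_j=1$ and $\tau_j=\tau_{j-1}^{-1}$.}\tag{2}$$

Define $w_j$ for $j\in\mathbb Z$ by $w_0=1$ and $w_j=w_{j-1}g_j\tau_j$. Then $w_{j+k}=ww_j$. By (2) and the normal form theorem for free products, $w_i^{-1}w_j\notin G$ whenever $i<j$. Thus the cosets $w_jG$ are pairwise distinct.

For each residue $r$ modulo $k$, define a homomorphism $\varphi_r\colon M'\to M$ as follows. Put $\varphi_r(w_jm)=m$ for $m\in M$ and $j\equiv r\pmod k$, and let $\varphi_r$ vanish on all other summands. Since $ww_j=w_{j+k}$, we have $\varphi_r(wv)=\varphi_r(v)$ for all $v\in M'$.

Suppose that $w\star v=v$. Then $w\star0=v-wv$, so
$$\varphi_r(w\star0)=0\quad\text{for every }r.\tag{3}$$

Put $(a_j,b_j)=(s,0)$ if $\tau_j=t_s$, and $(a_j,b_j)=(0,s)$ if $\tau_j=t_s^{-1}$. In both cases $\tau_j\star0=a_j-\tau_jb_j$. Therefore
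$$w\star0=\sum_{j=1}^k w_{j-1}\big((g_j\tau_j)\star0\big)=\sum_{j=1}^k\big(w_{j-1}(g_j\star a_j)-w_jb_j\big).$$
Applying $\varphi_{j-1}$ and using (3), we obtain
$$g_j\star a_j=b_{j-1}\quad\text{for every }j.$$
The set $S\cup\{0\}$ meets each $G$-orbit on $M$ exactly once, and $G$ acts freely. Hence $a_j=b_{j-1}$ and $g_j=1$ for every $j$.

One of $a_1$ and $a_2=b_1$ is non-zero. So there is a $j$ with $a_j=b_{j-1}=s\in S$. Then $\tau_j=t_s$, $\tau_{j-1}=t_s^{-1}$ and $g_j=1$, contradicting (2). Thus the action is free.

**Step 3: the limit.** Start with $G_0=1$, $M_0=N$ and $\pi_0=\mathrm{id}$. Iterate the extension to obtain stages $(G_i,M_i,f_i,\pi_i)$ for $i\in\mathbb N$.

The group $G_\infty=\bigcup G_i$ is free on all the adjoined letters, and it acts affinely on $B=\bigcup M_i$. This action is free because it is free at every stage. It is transitive because $M_i\subseteq G_{i+1}\star0$. So $B$ is a brace with multiplicative group isomorphic to $G_\infty$. The unions of the $f_i$ and of the $\pi_i$ give the required maps, and $\pi$ is onto because $\pi_0$ is.

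By induction, every $G_i$ and $M_i$ has cardinality at most $\max(|N|,\aleph_0)$. The same bound therefore holds for $B$. ∎

Let $N$ be an affine space over $\mathbb F_2$. Call a partition $\mathcal P$ of $N$ into affine subspaces *homogeneous* if the group of affine bijections of $N$ that permute the parts is transitive on the points of $N$. In that case the direction spaces of the parts all have the same index $\kappa$ in the direction space of $N$. We say that $\mathcal P$ has *type* $(\kappa,|\mathcal P|)$.

**Corollary 3.2.** *Suppose an infinite affine space $N$ over $\mathbb F_2$ has a homogeneous partition of type $(\kappa,\mu)$. Then there is a brace $B$ with a subbrace $A$ such that $|B:A|_+=\kappa$ and $|B:A|_\circ=\mu$. Moreover, $|B|=|N|$, the group $(B,+)$ is an elementary abelian $2$-group, and $(B,\circ)$ is free.*

*Proof.* Choose an origin in $N$ and let $P$ be the part containing it. Apply Theorem 3.1 with $R=\mathbb F_2$ to the group $\Gamma$ of affine bijections permuting the parts. Then $A=\pi^{-1}(P)$ is an additive subgroup of index $\kappa$.

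The group $(B,\circ)$ acts on the set of parts through $f$. Since $f(a)\star0=\pi(a)$, the element $a$ sends $P$ to the part containing $\pi(a)$. So this action is transitive and the stabiliser of $P$ is $A$. Hence $A$ is a multiplicative subgroup of index $\mu$. ∎

## 4. Homogeneous partitions

Fix infinite cardinals $\theta\le\nu\le2^\theta$. Choose a subspace $Y$ of $\mathbb F_2^{\,\theta}$ of cardinality $\nu$ that contains every unit vector $e_\alpha$, $\alpha<\theta$. For $y\ne0$, let $v(y)$ be the least $\alpha$ with $y_\alpha=1$. Put $v(0)=\theta$.

**Proposition 4.1.** *There is an affine space over $\mathbb F_2$ of cardinality $\nu$ with a homogeneous partition of type $(\nu,\theta)$.*

*Proof.* For $\alpha\le\theta$, put $Y_\alpha=v^{-1}(\alpha)$. This set is a coset of a subspace $U_\alpha$, where $U_\alpha=\{y:v(y)>\alpha\}$ for $\alpha<\theta$, and $U_\theta=0$.

The linear automorphisms of $Y$ preserving $v$ are transitive on each $Y_\alpha$. This is clear for $\alpha=\theta$. For $\alpha<\theta$ and $y,y'\in Y_\alpha$, use the map
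$$z\longmapsto z+z_\alpha(y+y').$$
It sends $y$ to $y'$. Since $v(y+y')>\alpha$, it is its own inverse and preserves $v$.

Let $I=\{\alpha:\alpha\le\theta\}\times\mathbb N$. Choose $o\in Y^I$ with $o(\alpha,n)\in Y_\alpha$ for all $(\alpha,n)$, and put
$$D=\bigoplus_{i\in I}Y,\qquad N=o+D\subseteq Y^I.$$
Then $|N|=\nu$. Put two points $y,y'\in N$ in the same part when $v(y(i))=v(y'(i))$ for all $i\in I$. The parts are affine subspaces. They correspond to the functions $I\to\{\alpha:\alpha\le\theta\}$ that differ from $(\alpha,n)\mapsto\alpha$ in finitely many places, so there are $\theta$ of them.

The part containing $o$ has direction space $\bigoplus_{(\alpha,n)}U_\alpha$. Its index in $D$ is at least $|Y/U_\theta|=\nu$ and at most $|D|=\nu$.

To prove homogeneity, let $y\in N$. For each $\alpha\le\theta$, the set $\{i:v(y(i))=\alpha\}$ differs from $\{\alpha\}\times\mathbb N$ by a finite set, so it is countably infinite. Hence there is a permutation $\sigma$ of $I$ with $v(y(\sigma i))=v(o(i))$ for all $i$. Choose $v$-preserving linear automorphisms $g_i$ of $Y$ with $g_i(o(i))=y(\sigma i)$.

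Define a linear automorphism $g$ of $Y^I$ by
$$(gz)(\sigma i)=g_i(z(i)).$$
It maps $D$ onto $D$ and $o$ to $y$, so it maps $N$ onto $N$. It permutes the parts because $v((gz)(\sigma i))=v(z(i))$. ∎

**Proposition 4.2.** *There is an affine space over $\mathbb F_2$ of cardinality $\nu$ with a homogeneous partition of type $(\theta,\nu)$.*

*Proof.* The finite subsets of $Y$ form an $\mathbb F_2$-vector space under symmetric difference $\triangle$. Let $D$ be the subspace of subsets of even size, and let $N$ be its coset of subsets of odd size. Then $|N|=\nu$.

For $x\in Y$ and $\alpha<\theta$, put
$$S_\alpha(x)=\{z\in Y:v(z-x)=\alpha\},\qquad C_\alpha(x)=\{z\in Y:v(z-x)>\alpha\}.$$
The sets $S_\alpha(x)$ partition $Y\setminus\{x\}$, and $C_\alpha(x)$ is the union of $\{x\}$ and the sets $S_\beta(x)$ with $\beta>\alpha$. We need two more facts.

- **(a)** If $y\in S_\alpha(x)$, then $C_\alpha(x)=S_\alpha(y)$.
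- **(b)** If $y\notin S_\alpha(x)$, then $S_\alpha(x)\subseteq S_\beta(y)$ for some $\beta\le\alpha$.

Fact (a) holds because each coordinate takes only two values. For (b), note that $S_\alpha(x)$ consists of all vectors in $Y$ with one prescribed restriction to the coordinates $\le\alpha$. Take for $\beta$ the first coordinate at which $y$ differs from that restriction.

Define
$$P_x=\{m\in N:\ |m\cap S_\alpha(x)|\text{ is even for every }\alpha<\theta\}.$$
Then $P_x=\{x\}\,\triangle\,H_x$, where $H_x$ is the kernel of the linear map
$$D\to\bigoplus_{\alpha<\theta}\mathbb F_2,\qquad u\mapsto\big(|u\cap S_\alpha(x)|\bmod2\big)_\alpha.$$
This map is onto, since it sends $\{x,x+e_\alpha\}$ to the $\alpha$-th unit vector. So $|D:H_x|=\theta$. Every $m\in P_x$ contains $x$, and therefore meets every $C_\alpha(x)$ in an odd number of points.

*The sets $P_x$ are disjoint.* Let $x\ne y$ and $\alpha=v(y-x)$. By (a), $C_\alpha(x)=S_\alpha(y)$. Members of $P_x$ meet this set in an odd number of points, and members of $P_y$ in an even number.

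*The sets $P_x$ cover $N$.* We use induction on $|m|$, starting from $\{x\}\in P_x$. If $|m|>1$, let $\alpha$ be the first coordinate on which the elements of $m$ do not all agree. This coordinate splits $m$ into non-empty sets $m'$ and $m''$, with $|m'|$ odd and $|m''|$ even. By induction, $m'\in P_x$ for some $x$, and then $x\in m'$. Since $m''\subseteq S_\alpha(x)$, we get $m\in P_x$.

So the sets $P_x$ form a partition of $N$ into $\nu$ affine subspaces.

*The partition is homogeneous.* Translation of $Y$ by $y$ induces an affine bijection of $N$ that sends each $P_x$ to $P_{x+y}$. It therefore suffices to show that the affine bijections preserving every part act transitively on a given part $P_x$.

For $\alpha<\theta$ and a finite set $u\subseteq S_\alpha(x)$ of even size, define
$$\tau(m)=\begin{cases}m\,\triangle\,u&\text{if }|m\cap C_\alpha(x)|\text{ is odd},\\ m&\text{otherwise.}\end{cases}$$
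This map is linear on the space of finite subsets and preserves $N$. It is its own inverse, because $u\cap C_\alpha(x)=\varnothing$.

If $y\in S_\alpha(x)$, then $\tau$ fixes $P_y$ pointwise by (a). If $y\notin S_\alpha(x)$, then $u\in H_y$ by (b), so $\tau$ preserves $P_y$. Thus $\tau$ preserves every part.

On $P_x$, the map $\tau$ is translation by $u$. As $\alpha$ and $u$ vary, the sets $u$ span $H_x$. Indeed, a member of $H_x$ cannot contain $x$, so it is the disjoint union of its intersections with the sets $S_\alpha(x)$, each of which has even size. Hence the maps $\tau$ generate a group that is transitive on $P_x$. ∎

**Proof of Theorem A.** The conditions are necessary by Propositions 2.1 and 2.2. A finite pair $(n,n)$ is realised by the zero subbrace of the trivial brace on $\mathbb Z/n\mathbb Z$.

In case 2, put $\theta=\min(\kappa,\mu)$ and $\nu=\max(\kappa,\mu)$, so that $\theta\le\nu\le2^\theta$. Proposition 4.1 or Proposition 4.2 gives a homogeneous partition of type $(\kappa,\mu)$ of an affine space of cardinality $\nu$. Now apply Corollary 3.2. ∎

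## 5. Subbraces of finite index

Our examples use quadratic maps to build regular affine groups. This idea goes back to Hegedűs [8], and Bachiller [2] used it to construct finite simple braces. The simple braces below are infinite-dimensional variants of that construction. We give a self-contained version.

**Lemma 5.1.** *Let a group $H$ act affinely on an abelian group $T$. Let $\varepsilon\colon H\to E$ be a homomorphism to an abelian group, and suppose that $h\mapsto(\varepsilon(h),h\star0)$ is a bijection $H\to E\times T$. Let $W$ be an $H$-module, and let $Q\colon W\to E$ satisfy $Q(hx)=Q(x)$. Suppose that*
$$\beta(w,x)=Q(w+x)-Q(w)-Q(x)$$
*is biadditive.*

*Then $B=W\oplus E\oplus T$ carries a brace structure with multiplicative group $W\rtimes H$. The pair $(w,h)$ corresponds to the element $a=(w,\,Q(w)+\varepsilon(h),\,h\star0)$, and*
$$\lambda_a(x,e,t)=\big(hx,\ e+\beta(w,hx),\ ht\big).\tag{4}$$

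*Proof.* The group $W\rtimes H$ acts regularly on the set $W\times E\times T$ by
$$(x,e,t)\mapsto(w+hx,\ e+\varepsilon(h),\ h\star t).$$
Transport this action along the bijection $(x,e,t)\mapsto(x,e+Q(x),t)$. It becomes
$$(x,e,t)\mapsto\big(w+hx,\ e+\varepsilon(h)+Q(w)+\beta(w,hx),\ h\star t\big).$$
This action is regular and affine, with linear part (4). ∎

**Proof of Theorem B.** Let $T=\mathbb Z/n\mathbb Z$ and $E=\mathbb F_2$. Let $H$ be the dihedral group of order $2n$ consisting of the maps $h\colon t\mapsto(-1)^{\varepsilon(h)}t+c$ with $c\in T$.

Let $W$ be any countably infinite $\mathbb F_2H$-module with an invariant quadratic form $Q$ whose polar form $\beta$ is non-degenerate. For example, take a countably infinite orthogonal sum of planes with $Q(x_1,x_2)=x_1x_2$, and let $H$ act trivially.

Let $B$ be the brace given by Lemma 5.1. By (4),
$$L=W\oplus\mathbb F_2\oplus0$$
is a left ideal of index $n$. The element $z=(0,1,0)$ corresponds to the reflection $r\colon t\mapsto-t$ in $H$.

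*Every non-zero left ideal $J$ of $B$ contained in $L$ contains $z$.* Take $0\ne b=(x,e,0)\in J$. If $x=0$, then $b=z$. Otherwise choose $w$ with $\beta(w,x)=1$, and let $a$ correspond to $(w,1)$. Then $z=a*b\in J$ by (4).

On the other hand,
$$z*(0,0,1)=(0,0,-2)\notin L,\tag{5}$$
because $n\ge3$. So $L$ contains no non-zero ideal of $B$.

*Part 1.* Let $n=4$ and let $H$ act trivially on $W$. By (4), the element $c=(0,0,2)$ is fixed by every $\lambda_a$, and $\lambda_c=\mathrm{id}$. Thus $c\in\zeta(B)$.

On $B/\{0,c\}=W\oplus\mathbb F_2\oplus\mathbb Z/2\mathbb Z$, formula (4) becomes
$$(x,e,t)\mapsto(x,\ e+\beta(w,x),\ t).$$
Hence the image of $0\oplus\mathbb F_2\oplus T$ is central, and the quotient by it is the trivial brace on $W$. So $\zeta_3(B)=B$. We saw that $z$ has the form $a*b$, and (5) shows that $z\notin\zeta(B)$. Thus $\zeta_2(B)\ne B$, and the class is exactly $3$.

*Part 2.* Let $n$ be odd. Let $U$ be the $\mathbb F_2$-space of subsets of $T$ of even size, with its natural $H$-action, and put $Q(u)=|u|/2\bmod2$. The polar form is $|u\cap u'|\bmod2$. It is non-degenerate: a non-empty $u\in U$ is a proper subset of $T$, so some two-element set meets it in exactly one point.

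The group $H$ acts faithfully on $U$. The rotation $\rho\colon t\mapsto t+1$ fixes no non-zero element of $U$, so $\rho-1$ is bijective on $U$. Take for $W$ the orthogonal sum of $\aleph_0$ copies of $U$. Then $W$ is a faithful $H$-module and $(\rho-1)W=W$.

Let $J$ be an ideal of $B$, and view $(J,\circ)$ as a normal subgroup of $W\rtimes H$.

If $J\cap L\ne0$, then $z\in J$, so this normal subgroup contains $r$. Since $n$ is odd, the conjugates of $r$ in $H$ generate $H$. The normal subgroup therefore contains $H$ and $[W,H]=W$. Thus $J=B$.

If $J\cap L=0$, then $nJ\subseteq J\cap L=0$. Since $n$ is odd, this gives $J\subseteq0\oplus0\oplus T$. So $(J,\circ)$ is a normal subgroup of $W\rtimes H$ contained in $H$. It then centralises $W$, and faithfulness gives $J=0$.

Hence $B$ is simple. ∎

**Proof of Theorem C.** Let $W$ and $E$ be $\mathbb F_2$-spaces with bases $(w_i)_{i\in\mathbb Z}$ and $(d_k)_{k\ge1}$. Define
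$$Q\Big(\sum_i x_iw_i\Big)=\sum_{i<j}x_ix_j\,d_{j-i}.$$
This quadratic map is invariant under the shift $w_i\mapsto w_{i+1}$. It satisfies $Q(w_0)=0$ and $\beta(w_0,w_k)=d_k$ for $k\ge1$.

Let $V=\mathbb F_3[E]$ be the group algebra, with basis $\{[e]:e\in E\}$. The group $H=(V\rtimes E)\times\mathbb Z$ acts affinely on $T=V\oplus\mathbb Z$ by
$$(y,e,k)\star(y',l)=(y+[e]y',\ k+l).$$
Put $\varepsilon(y,e,k)=e$, and let $(y,e,k)$ act on $W$ as the $k$-th power of the shift. Lemma 5.1 gives a countable brace
$$B=W\oplus E\oplus V\oplus\mathbb Z.$$

Put $a=(w_0,0,0,0)$, $b=(0,0,0,1)$ and $c=(0,0,[0],0)$. By (4), for $i\in\mathbb Z$, $k\ge1$ and $e\in E$,
$$\lambda_b^i(a)=(w_i,0,0,0),\qquad a*(w_k,0,0,0)=(0,d_k,0,0),\qquad \lambda_{(0,e,0,0)}(c)=(0,0,[e],0).$$
So the subbrace generated by $a,b,c$ contains all four additive summands and equals $B$.

There are $2^{\aleph_0}$ homomorphisms $\chi\colon E\to\mathbb F_3^\times$. Each extends to an algebra homomorphism $V\to\mathbb F_3$. Its kernel $K_\chi$ determines $\chi$, because $\chi(e)=1$ exactly when $[e]-[0]\in K_\chi$. Since $K_\chi$ is an ideal of the ring $V$, formula (4) shows that
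$$W\oplus E\oplus K_\chi\oplus\mathbb Z$$
is a left ideal of $B$ of index $3$. These left ideals are pairwise distinct. Finally, $B$ is countable, so it has only countably many finitely generated subbraces. ∎
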